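\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}

\title{Sharp Bounds on the Delay of Vehicle Motion\\ in the Optimal Velocity Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in the Optimal Velocity Model with sensitivity $a$, the delay time $T$ of vehicle motion in a fully developed jam satisfies
$1.5936\ldots\le aT<2.0321\ldots$ for every bounded nondecreasing optimal velocity function. Every value in this range occurs. For S-shaped functions we prove that such a jam exists whenever some homogeneous flow is unstable. We also bound the delay time of a queue leaving a traffic light, and give the best lower bound for periodic waves on a circuit. For the function fitted to motorway data and $a=2.8~{\rm s}^{-1}$, the bounds give $0.706~{\rm s}<T<0.715~{\rm s}$; the published simulation gave $0.711$~s.
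\end{abstract}

\section{Introduction}

Car-following theory dates from the 1950s \cite{Pipes,Newell}. In its classical form, the lag between the motions of successive vehicles is attributed to a response time written into the equation of motion. The Optimal Velocity Model (OVM) \cite{OVM} has no such term. It reads
\begin{equation}
\ddot x_n=a\{V(h_n)-\dot x_n\},\qquad h_n=x_{n-1}-x_n ,
\label{ovm}
\end{equation}
where $h_n$ is the headway, $a>0$ the sensitivity and $V$ the optimal velocity function. A homogeneous flow with headway $h$ is unstable if $V'(h)>a/2$, and it then breaks into congested and free regions.

Bando, Hasebe, Nakanishi and Nakayama \cite{Delay} found that Eq.~(\ref{ovm}) produces a lag by itself. In their simulations each vehicle repeated the motion of its leader after a time $T$ close to one second, both in jams and at traffic lights. They suspected a deeper reason for this and left it to analytical study. A sequel showed numerically that a small explicit response time changes $T$ very little \cite{Explicit}.

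The analytical results obtained since then concern special functions or limiting cases. For a step function, Sugiyama and Yamada \cite{SY} found $aT=1.5936\ldots$. Nakanishi, Itoh, Igarashi and Bando \cite{NIIB} reduced the problem to one difference-differential equation and solved it for piecewise linear functions. Near the critical point the jam is described by the modified KdV equation \cite{KS}, and $aT$ is close to 2. Small periodic waves arise by Hopf bifurcation, and large ones have been studied numerically \cite{GSW,Werner}. The closest rigorous work is that of Ikeda and Miyaji \cite{IM}. They construct fronts, pulses and long periodic waves when $V$ is sufficiently close to a step function. We know of no earlier bounds on $T$ in a jam that are independent of $V$, and of no existence proof that covers the whole unstable range of $a$.

Three kinds of motion need to be distinguished. A \emph{replicating motion} is a solution with bounded, nonconstant velocities such that
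\begin{equation}
x_{n-1}(t)=x_n(t+T)+\ell
\label{rep}
\end{equation}
for all $n$ and $t$. Here $T>0$ is the delay time and $\ell/T$ is the backward velocity of the pattern. A \emph{front} is a replicating motion in which the headway is monotone in time. It joins two points C$\,=(h_C,v_C)$ and F$\,=(h_F,v_F)$ of the headway--velocity plane, with $h_C<h_F$. A \emph{fully developed jam}, or simply a jam, is a pair of fronts, one from C to F and one from F to C. This is the hysteresis loop of \cite{Delay} when both regions are long, called the asymptotic trajectory in \cite{NIIB}.

Throughout, $V$ is bounded and nondecreasing on the real line, and it may have jumps. When $V$ is Lipschitz, $f$ denotes its maximal slope. We call $V$ \emph{S-shaped} if it is Lipschitz and nonconstant, convex to the left of some point and concave to the right of it, and has no linear piece of positive slope. The function used in \cite{Delay} is S-shaped once its negative part is cut off:
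\begin{equation}
V(h)=\max\{0,\ 16.8\,[\tanh 0.086(h-25)+0.913]\},\qquad f=1.4448~{\rm s}^{-1},
\label{fit}
\end{equation}
in metres and seconds.

In this paper we determine exactly which values $aT$ can take in a jam. Section 2 derives an area rule for a single front and finds when the area has a definite sign. Section 3 applies the rule to a traffic light. Section 4 treats highway flow: the universal bounds, their refinement for a finite slope, and the existence of jams. Section 5 collects the results and states what remains open.

\section{Delay Time for a Pair of Vehicles in a Front}

Let a vehicle have velocity $v(t)$ and headway $h(t)$, and put $w(t)=V(h(t))$. Its leader has velocity $v(t+T)$, and Eqs.~(\ref{ovm}) and (\ref{rep}) become \cite{NIIB}
\begin{equation}
h(t)=\ell+\int_0^T v(t+s)\,ds,\qquad v+\dot v/a=w .
\label{pair}
\end{equation}
As $v$ is bounded, $v(t)=\int_0^\infty ae^{-as}w(t-s)\,ds$. Let $\xi_1$ be uniform on $[0,1]$, let $\xi_2$ be an independent exponential variable of mean 1, and set $Z=T\xi_1-\xi_2/a$. Then
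\begin{equation}
h(t)=\ell+T\,\E\, w(t+Z),\qquad w=V(h).
\label{conv}
\end{equation}
Conversely, every nonconstant solution of Eq.~(\ref{conv}) gives a replicating motion. The density of $Z$ is positive on $(-\infty,T)$, vanishes beyond $T$, and is at most $1/T$. The end points of a front lie on the line $h=\ell+Tv$, so the chord CF has slope $1/T$. In particular, the two fronts of a jam have the same $T$ and $\ell$.

Equation~(\ref{conv}) is of the type known from neural networks \cite{EM,Chen}. For a symmetric kernel, the direction in which a front moves is decided by an area. Our kernel is not symmetric, and we now derive the corresponding rule.

Consider an accelerating front. Let $\mu=|dw|$, a positive measure of mass $v_F-v_C$, and at a jump let $w$ take the mean of its one-sided limits. Then
$w(t)={\rm const}+\frac12\int\sgn(t-t')\,d\mu(t')$, and Eq.~(\ref{conv}) gives
\[
h(t)-\ell-Tw(t)=\frac T2\int \E\,[\sgn(t-t'+Z)-\sgn(t-t')]\,d\mu(t').
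\]
Integrate against $d\mu(t)$. On the left, the substitution $y=w(t)$ gives
\[
{\cal A}=\int_{v_C}^{v_F}\{V^{-1}(y)-\ell-Ty\}\,dy ,
\]
where $V^{-1}$ is the generalized inverse. This is the area between the chord and the graph of $V$, counted as positive where the chord is higher. On the right we symmetrize in $t$ and $t'$, which removes $\sgn(t-t')$. For a decelerating front only the sign of the right side changes. Hence
\begin{equation}
{\cal A}=\pm\frac T2\,Q[\mu],\qquad
Q[\mu]=\iint D(|t-t'|)\,d\mu(t)\,d\mu(t'),
\label{area}
\end{equation}
with the plus sign for acceleration and the minus sign for deceleration, where
\[
D(s)=\Prob(Z>s)-\Prob(Z<-s).
\]
The derivation used only that $Z$ has a density.

Put $\rho=aT$. Let $\psi(y)=y-1+e^{-y}$ for $y\ge0$ and $\psi(y)=0$ for $y<0$. Direct integration gives $D(s)=\phi(as)/\rho$ with
\begin{equation}
\phi(s)=\psi(\rho-s)-(1-e^{-\rho})e^{-s}\qquad(s\ge0).
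\label{phi}
\end{equation}
The function $V$ does not appear in $D$. At fixed $T$ the variable $Z$ increases with $a$, so $D(s)$ is strictly increasing in $\rho$ for each $s$. We now find the values of $\rho$ for which $Q$ has one sign on all nonzero finite positive measures.

\medskip\noindent
$\cdot$ {\bf Case A: small $\rho$}

Let $\rho_-=1.5936\ldots$ be the positive root of $y-2+2e^{-y}=0$. This expression is negative for $0<y<\rho_-$. Equation~(\ref{phi}) gives $\phi(0)=\rho-2+2e^{-\rho}$ and
\begin{equation}
(e^s\phi)'=e^s(y-2+2e^{-y}),\qquad y=\rho-s>0,
\label{mono}
\end{equation}
while $e^s\phi$ is constant for $s\ge\rho$. If $\rho\le\rho_-$, it follows that $\phi(0)\le0$ and $\phi(s)<0$ for $s>0$. Therefore
\begin{equation}
Q[\mu]<0\quad\mbox{for }\rho\le\rho_-,
\label{neg}
\end{equation}
except that $Q[\mu]=0$ when $\rho=\rho_-$ and $\mu$ is a single point mass.

\medskip\noindent
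$\cdot$ {\bf Case B: large $\rho$}

The integral of $D$ over $s>0$ is $\E Z=T/2-1/a$, which suggests a threshold at $\rho=2$. The true threshold is slightly higher, because equally spaced point masses can keep $Q$ negative. We treat $\phi$ as a pair potential and split it into a nonnegative part and a positive definite part. This device comes from the theory of stable potentials \cite{Ruelle} and from linear programming bounds for energies \cite{CK}.

For $0<x<1/3$ put
\[
B=\frac{x(1-x)}{1-2x},\qquad d=-\ln x,\qquad \delta=-\ln(1-B).
\]
The quantity $d+3\delta-2B/x$ changes sign between $x=0.1649$ and $x=0.1650$. Take $x$ to be its root there and define $\rho_+=d+\delta$. Then
\begin{equation}
d=1.8019,\qquad \delta=0.2302,\qquad B=0.2056,\qquad \rho_+=2.0321
\label{const}
\end{equation}
to four decimals. Until Eq.~(\ref{pos}) we take $\rho=\rho_+$ and measure time in units of $1/a$. The definitions give
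\begin{equation}
1-e^{-\rho}=\frac{B(1-x)^2}{x},\qquad \psi(\delta)=\delta-B,\qquad \psi'(\delta)=B .
\label{ids}
\end{equation}

Let $b=d/2$. Let $m(s)$ be the even continuous function that is linear on $[0,b]$ and on $[b,d]$, with $m(0)=c_0$, $m(b)=-c_1$, and $m=0$ for $|s|\ge d$. We fix $c_0$ and $c_1$ by
\begin{equation}
\int_0^d m\cosh s\,ds=B,\qquad \int_0^d m\sinh s\,ds=\delta-B .
\label{mom}
\end{equation}
Written out, these conditions are
\begin{align*}
(\cosh b-1)(c_0-2c_1\cosh b)&=bB,\\
c_0(\sinh b-b)-2c_1\sinh b\,(\cosh b-1)&=b(\delta-B).
\end{align*}
Their solution is $c_0=0.601$, $c_1=0.061$ to three decimals. All we shall need is
\begin{equation}
0<2c_1<c_0<1-\delta .
\label{ineq}
\end{equation}

Define $G(s)=\frac12\int e^{-|s-r|}m(r)\,dr$, so that $G-G''=m$. By Eq.~(\ref{mom}), $G(0)=2B-\delta$ and $G(s)=Be^{-|s|}$ for $|s|\ge d$. Its Fourier transform is
\begin{equation}
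\hat G(\omega)=\frac{4\sin^2(\omega b/2)}{b\,\omega^2}\;
\frac{c_0-2c_1\cos\omega b}{1+\omega^2}\ \ge0 .
\label{Ghat}
\end{equation}
Now define $R$ by
\begin{equation}
\phi(|s|)=R(s)+2G(s)-G(s+d)-G(s-d).
\label{split}
\end{equation}
We claim that $R\ge0$.

Since $\phi'(0)=0$, the function $R$ is even and continuously differentiable. Using Eq.~(\ref{ids}), we find
\begin{align*}
R(0)&=d+3\delta-2B/x=0,\\
R(d+r)&=\psi(\delta-r)-Be^{-r}+G(r)\qquad(r\ge0).
\end{align*}
Hence $R=R'=0$ at $s=0$ and at $s=d$, and $R=0$ for $s\ge2d$.

We use the following fact. Suppose that $R=R'=0$ at both ends of an interval $[s_1,s_2]$, and that $g=R''-R$ is nonnegative, nonpositive and nonnegative on three consecutive pieces of it, some of which may be empty. Then $R\ge0$ on the interval. Indeed,
\[
R(s)=\int_{s_1}^s\sinh(s-r)g(r)\,dr=\int_s^{s_2}\sinh(r-s)g(r)\,dr
\]
shows that $R\ge0$ on the outer pieces. On the middle piece $R''\le R$. So $R$ would be concave on any maximal interval where it is negative, and this is impossible since it vanishes at the ends of such an interval.

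It remains to check the signs of $g$. We have $\phi-\phi''=\rho-1-s$ for $0<s<\rho$, and $\phi-\phi''=0$ for $s>\rho$. On $(0,d)$ this gives
\[
g(s)=s+1-\rho+2m(s)-m(d-s).
\]
This function is linear except at $s=b$, where its slope jumps up by $(c_0+2c_1)/b$. It is therefore convex and has the required signs. On $(d,2d)$ we get
\[
g(d+r)=\begin{cases}1-\delta+r-m(r)&(0<r<\delta),\\ -m(r)&(\delta<r<d).\end{cases}
\]
The first line is positive by Eq.~(\ref{ineq}). On $(0,d)$ the function $m$ is first positive and then negative, so the signs are again as required. This proves the claim.

Equations~(\ref{Ghat}) and (\ref{split}) now give
\[
\rho\,Q[\mu]\ge\frac1{\pi}\int(1-\cos\omega d)\,\hat G(\omega)\,|\hat\mu(\omega)|^2\,d\omega .
\]
The right side is positive, because $\hat\mu$ is continuous and $\hat\mu(0)>0$. As $D$ increases with $\rho$, we conclude that
\begin{equation}
Q[\mu]>0\quad\mbox{for }\rho\ge\rho_+ .
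\label{pos}
\end{equation}

\section{Delay Time of a Queue at a Traffic Light}

Let $V$ be S-shaped and vanish on a half-line $h\le h_0$. Vehicles wait at rest with headway $h_Q<h_0$. In the simulations of \cite{Delay}, those far back in the queue start with a common velocity profile. We describe this profile by an accelerating front that runs from $(h_Q,0)$ to the last point $h_*(T)$ at which the line $v=(h-h_Q)/T$ meets the graph of $V$.

The line meets the graph beyond $h_Q$ only if
\[
T\ge T_0=\min_{h>h_0}\frac{h-h_Q}{V(h)} .
\]
For such $T$ the area is
\[
{\cal A}(T)=\int_{h_Q}^{h_*(T)}\Bigl\{\frac{h-h_Q}{T}-V(h)\Bigr\}dh .
\]
It is positive at $T_0$, where the line lies above the graph. When $T$ increases the integrand decreases, and it is negative on the added interval, where $V$ is concave. So ${\cal A}$ decreases strictly and continuously to $-\infty$. It vanishes at one value $T_M$, the equal-area delay time.

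By Eqs.~(\ref{area}) and (\ref{pos}), $aT\ge\rho_+$ implies $T<T_M$. By Eqs.~(\ref{area}) and (\ref{neg}), $aT\le\rho_-$ implies $T>T_M$. Every such start-up front therefore satisfies
\begin{equation}
T\ge T_0,\qquad
\min\Bigl(T_M,\frac{\rho_-}{a}\Bigr)<T<\max\Bigl(T_M,\frac{\rho_+}{a}\Bigr).
\label{light}
\end{equation}

For the function (\ref{fit}) and $h_Q=7$~m, the tangent gives $T_0=1.025$~s. The equal-area line passes almost exactly through the inflection point $(25,\,15.34)$, by the symmetry of $\tanh$, so $T_M=1.17$~s. Hence
\begin{equation}
1.02~{\rm s}<T<1.18~{\rm s}\qquad\mbox{for every }a\ge1.74~{\rm s}^{-1}.
\label{lightnum}
\end{equation}
The values reported in \cite{Delay} are $1.10$~s for $a=2.0~{\rm s}^{-1}$ and $1.03$~s for $a=2.8~{\rm s}^{-1}$. Equation~(\ref{lightnum}) explains why they depend so weakly on the sensitivity.

\section{Delay Time in Congested Highway Flow}

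We consider three classes of optimal velocity functions: (A) all nondecreasing functions, (B) functions of finite slope, and (C) S-shaped functions.

\medskip\noindent
$\cdot$ {\bf Case A: arbitrary $V$}

The two fronts of a jam share the same chord, and so the same area. Let $\mu_+$ and $\mu_-$ be their measures. Equation~(\ref{area}) gives
\begin{equation}
Q[\mu_+]+Q[\mu_-]=0 .
\label{balance}
\end{equation}
By Eq.~(\ref{neg}) both terms are negative if $\rho<\rho_-$. By Eq.~(\ref{pos}) both are positive if $\rho\ge\rho_+$. This proves our main result: \emph{for every bounded nondecreasing $V$ and every $a>0$, the delay time of a fully developed jam satisfies}
\begin{equation}
\rho_-\le aT<\rho_+,\qquad \rho_-=1.5936\ldots,\quad \rho_+=2.0321\ldots .
\label{main}
\end{equation}
Equality on the left requires $V$ to be a single step between C and F. The model solved in \cite{SY} therefore has the shortest delay time of all.

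We next show that every value allowed by Eq.~(\ref{main}) occurs. Fix $T$ and put $\Delta_0=Td/\rho_+$. Two facts hold at $\rho=\rho_+$. First, summing Eq.~(\ref{split}) over the multiples of $d$ gives $\sum_{k\in\mathbb Z}D(|k|\Delta_0)=0$. Second, $\phi(d)=-0.12$, so Eq.~(\ref{mono}) gives $D(s)<0$ for $s\ge\Delta_0$.

Now let $\rho_-<\rho<\rho_+$. Since $D$ increases strictly with $\rho$, the sum is negative and $D(s)$ is still negative for $s\ge\Delta_0$. Also $D(0)>0$. Consider the $M\times M$ matrix with entries $D(|i-j|\Delta)$. For $\Delta=\Delta_0$ and large $M$ its lowest eigenvalue is negative, as the constant trial vector shows. For $\Delta\to\infty$ this eigenvalue tends to $D(0)$. It therefore vanishes at some $\Delta>\Delta_0$. The off-diagonal entries are negative, so the Perron--Frobenius theorem gives numbers $q_j>0$ with
\begin{equation}
\sum_{j=1}^M D(|i-j|\Delta)\,q_j=0\qquad(i=1,\dots,M).
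\label{null}
\end{equation}
For $\rho=\rho_-$ the same equation holds with $M=1$.

Let $\Theta$ be the unit step function, and define
\begin{gather*}
w(t)=\sum_jq_j\Theta(t-j\Delta),\\
h_+(t)=\ell+T\,\E\,w(t+Z),\qquad h_-(t)=\ell+T\,\E\,w(-t-Z).
\end{gather*}
Then $h_+(t)-h_-(-t)=T\sum_jq_jD(|t-j\Delta|)$, which vanishes at each $t=i\Delta$ by Eq.~(\ref{null}). Both $h_+(t)$ and $h_-(-t)$ are nondecreasing, and they increase strictly near these times. So the staircase
\[
V(h)=\sum_jq_j\,\Theta\bigl(h-h_+(j\Delta)\bigr)
\]
satisfies $V(h_+(t))=w(t)$ and $V(h_-(t))=w(-t)$. Thus $h_+$ and $h_-$ both solve Eq.~(\ref{conv}), and they form a jam with $aT=\rho$. \emph{The set of possible values of $aT$ is exactly $[\rho_-,\rho_+)$.} In particular, the near-critical value 2 is not a universal upper bound.

\medskip\noindent
$\cdot$ {\bf Case B: $V$ of finite slope}

Let $V$ be Lipschitz. We treat jams together with periodic replicating motions, such as those on a finite circuit. The symbol $\oint$ denotes the integral over one period, or the sum of the integrals over the two fronts. In either case $\oint V(h)\dot h\,dt=0$.

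By Eq.~(\ref{pair}), $\dot h=v(t+T)-v(t)$, and hence
$v\dot h=\frac12\{v(t+T)^2-v(t)^2\}-\frac12\dot h^2$. The first term contributes nothing to $\oint$. Using also $|\dot w|\le f|\dot h|$, we obtain
\[
a\oint\dot h^2dt=2\oint\dot v\,\dot h\,dt,\qquad
\oint(\dot v^2+\ddot v^2/a^2)\,dt\le f^2\oint\dot h^2dt .
\]
For a front these integrals converge, because $\dot v$ and $\dot h$ are bounded and integrable.

Let $\langle\cdot\rangle$ be the average over the power spectrum of $\dot v$, summed over the two fronts in the case of a jam. Put $\theta=|\omega|T/2$ and $\sigma=\sin\theta/\theta$. By Parseval's formula the two relations become
\begin{equation}
\frac\rho2\langle\sigma^2\rangle=\langle\sigma\cos\theta\rangle,\qquad
1+\frac{4\langle\theta^2\rangle}{\rho^2}\le f^2T^2\langle\sigma^2\rangle .
\label{spec}
\end{equation}
Define $\bar\theta\in(0,\pi)$ by $\sigma(\bar\theta)^2=\langle\sigma^2\rangle$. We compare the spectrum with the single frequency $\bar\theta$ in two ways.

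First, on $[0,\pi]$ write $\sigma\cos\theta=\Gamma(\sigma^2)$. Differentiation gives
\[
2\Gamma'=\theta\cot\theta+\frac{\theta^2}{1-\theta\cot\theta},\qquad
\frac{1-\theta\cot\theta}{\theta^2}=\sum_{n\ge1}\frac{2}{n^2\pi^2-\theta^2}.
\]
So $\Gamma'$ decreases with $\theta$. As $\sigma^2$ also decreases with $\theta$, the function $\Gamma$ is convex. For $\theta>\pi$, choose $\theta_1\in[\pi/2,\pi]$ with $\sigma(\theta_1)=|\sigma(\theta)|$. Then $\sin\theta_1\le|\sin\theta|$, so $|\cos\theta_1|\ge|\cos\theta|$ and $\sigma\cos\theta\ge\Gamma(\sigma^2)$. Jensen's inequality and Eq.~(\ref{spec}) now give
\begin{equation}
\rho\ge2\bar\theta\cot\bar\theta .
\label{j1}
\end{equation}

Second, let $\chi(y)=\prod_{n\ge1}\max(0,\,1-y/n^2\pi^2)^2$. This is a product of nonnegative, nonincreasing convex functions, so it is convex. We have $\chi(\theta^2)\le\sigma^2$, with equality for $\theta\le\pi$. Jensen's inequality gives $\langle\theta^2\rangle\ge\bar\theta^2$, and hence
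\begin{equation}
f^2T^2\ge\frac{1+4\bar\theta^2/(aT)^2}{\sigma(\bar\theta)^2}.
\label{j2}
\end{equation}

Suppose $a<2f$, and define $k\in(0,\pi)$ by $\cos k=a/f-1$. Put $T_c=k/(f\sin k)$. For $\bar\theta=k/2$ and $T=T_c$, both (\ref{j1}) and (\ref{j2}) are equalities. If $\bar\theta\le k/2$, Eq.~(\ref{j1}) forces $T\ge T_c$, since $\theta\cot\theta$ is decreasing. If $\bar\theta>k/2$, Eq.~(\ref{j2}) does so, since its right side increases with $\bar\theta$ and decreases with $T$. Therefore \emph{every jam and every periodic replicating motion satisfies}
\begin{equation}
T\ge T_c=\frac{k}{f\sin k},\qquad \cos k=\frac af-1 .
\label{Tc}
\end{equation}

This is the delay time of the linear theory of \cite{Delay} at slope $f$ and at the frequency $\omega=f\sin k$, for which the amplitude is neither damped nor enhanced. If $V$ is linear with slope $f$ on some interval, a small sinusoidal wave attains it. So no amplitude, circuit length or number of jams gives a shorter delay time. The bound is in the spirit of Yorke's bound on the periods of Lipschitz systems \cite{Yorke}.

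The upper bound for jams also improves if $V$ is twice continuously differentiable on $[h_C,h_F]$. Along a front, regard $y=|\dot h|^{3/2}$ as a function of $h$. It vanishes at both ends, so Wirtinger's inequality gives
\[
\int\dot h^4dt=\int y^2dh\le\frac{(h_F-h_C)^2}{\pi^2}\int\Bigl(\frac{dy}{dh}\Bigr)^2dh
=\frac{9(h_F-h_C)^2}{4\pi^2}\int\ddot h^2dt .
\]
Since $\ddot w=V'\ddot h+V''\dot h^2$, it follows that $\oint\ddot w^2dt\le K^2\oint\ddot h^2dt$, where
\[
K=f+\frac{3}{2\pi}(h_F-h_C)\max_{[h_C,h_F]}|V''| .
\]
In spectral form this reads $\langle\theta^2(1+4\theta^2/\rho^2)\rangle\le K^2T^2\langle\sin^2\theta\rangle$.

Suppose that $K\le4.5a$ and $\rho\ge2$. Equation~(\ref{spec}) then gives $\langle\sigma^2-\sigma\cos\theta\rangle\le0$, so
\[
\Bigl\langle 3(\sigma^2-\sigma\cos\theta)-\sin^2\theta
+\frac{\theta^2(1+4\theta^2/\rho^2)}{K^2T^2}\Bigr\rangle\le0 .
\]
But the averaged function is positive for all $\theta>0$. For $\theta<\pi$ this follows from $1-\theta\cot\theta\ge\theta^2/3$. For $\theta\ge\pi$ we have
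\[
\sin^2\theta+3\sigma\cos\theta\le\tfrac12+\tfrac12\sqrt{1+9/\pi^2}<1.2,
\]
while $\rho<2.033$ makes the last term larger than $104/9.2^2>1.2$. This contradiction shows that in a jam
\begin{equation}
aT<2\qquad\mbox{whenever }K\le4.5a .
\label{two}
\end{equation}

Let us apply this to the function (\ref{fit}) with $a\ge2~{\rm s}^{-1}$. Equation~(\ref{main}) gives $T<1.017$~s. A chord starting on the flat part of the graph has $T>1.02$~s, so the jam lies in the smooth part. There $|V''|<0.096$ and $h_F-h_C=T(v_F-v_C)<33$~m. Hence $K<3~{\rm s}^{-1}$, and Eq.~(\ref{two}) applies. Table~\ref{tab} shows the resulting bounds.

\begin{table}[ht]
\centering
\caption{Bounds on the delay time of a jam for the function (\ref{fit}), rounded outwards. The last column is quoted from \cite{Delay}.}
\label{tab}
\medskip
\begin{tabular}{|c|c|c|c|}\hline
$a$ (s$^{-1}$)&Eq.~(\ref{main}) (s)&Eqs.~(\ref{Tc}), (\ref{two}) (s)&simulation (s)\\ \hline
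2.0&0.796 -- 1.017&0.881 -- 1.000&0.943\\ \hline
2.8&0.569 -- 0.726&0.706 -- 0.715&0.711\\ \hline
\end{tabular}
\end{table}

\medskip\noindent
$\cdot$ {\bf Case C: S-shaped $V$}

We now construct a jam for every S-shaped $V$ and every $a<2f$. Truncation followed by a limit is a standard way to build a bistable front, and the second step below is a counter-propagation argument of the kind used in \cite{FZ}. The additional task here is to obtain two opposite fronts with the same $T$ and $\ell$.

For $T>1/f$, the function $p(h)=h-TV(h)$ increases strictly up to a point $h_1$, decreases strictly up to a point $h_2$, and then increases strictly. Both points depend continuously on $T$. Write
\[
\ell=(1-\lambda)\,p(h_2)+\lambda\,p(h_1).
\]
For $0<\lambda<1$ the equation $p=\ell$ has three roots $h_C<h_M<h_F$. The difference $p-\ell$ is positive on $(h_C,h_M)$ and negative on $(h_M,h_F)$. Put $v_C=V(h_C)$ and $v_F=V(h_F)$.

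We introduce an auxiliary drift $\eta$ and consider
\begin{equation}
h(t)=\ell+T\,\E\,w(t+Z-\eta).
\label{drift}
\end{equation}
We need a nondecreasing solution $h_+$ and a nonincreasing solution $h_-$, each with $w=V(h)$ and joining $h_C$ and $h_F$, whose drifts $\eta_+$ and $\eta_-$ both vanish. For monotone bounded $w$, integrating Eq.~(\ref{drift}) gives
\begin{equation}
\int(h-\ell-Tw)\,dt=T\{w(\infty)-w(-\infty)\}(\E Z-\eta).
\label{mean}
\end{equation}
The reflection $h\to-h$, $V(h)\to-V(-h)$ preserves the S shape and exchanges the two kinds of front. We work in the rectangle $T_1\le T\le T_2$, $\varepsilon\le\lambda\le1-\varepsilon$, where $T_1>1/f$. The bounds $T_1$ and $T_2$ are chosen in the fourth step, independently of $\varepsilon$.

\emph{First step: a truncated problem.}
Fix $L>0$. Given $(T,\lambda)$ and a nondecreasing continuous function $h_+$, define $w_+$ as follows. It equals $v_C$ for $t<-L$ and $v_F$ for $t>L$. In between it equals $V(h_+)$, clipped to $[v_C,v_F]$.

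The function $H(t)=\ell+T\E w_+(t+Z)$ runs from $h_C$ to $h_F$ and increases strictly wherever it exceeds $h_C$. Its Lipschitz constant is at most $\sup V-\inf V$. There is thus a unique $\eta_+$ with $H(-\eta_+)=h_M$. Replace $h_+(t)$ by $H(t-\eta_+)$, and treat $h_-$ in the reflected way. Also replace
\[
\lambda\ \to\ \lambda-\eta_++\eta_-,\qquad T\ \to\ T-\eta_+-\eta_-,
\]
each clipped to its interval.

Monotone functions with a common bound and a common Lipschitz constant form a compact convex set under locally uniform convergence. Our map of $(h_+,h_-,T,\lambda)$ is continuous, so it has a fixed point by the Schauder--Tychonoff theorem. At this point $h_\pm$ solve Eq.~(\ref{drift}) with the truncated $w_\pm$, and $h_\pm(0)=h_M$. Moreover:
\begin{enumerate}
\item[(i)] $\eta_+=\eta_-$; or $\lambda=1-\varepsilon$ and $\eta_+\le\eta_-$; or $\lambda=\varepsilon$ and $\eta_+\ge\eta_-$.
\item[(ii)] $\eta_++\eta_-=0$; or $T=T_2$ and $\eta_++\eta_-\le0$; or $T=T_1$ and $\eta_++\eta_-\ge0$.
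\end{enumerate}

\emph{Second step: the limit $L\to\infty$.}
By reflection it suffices to treat $h_+$, and we drop the subscript. Take levels $u_1\in(h_C,h_M)$ and $u_2\in(h_M,h_F)$, reached at times $t_1<0<t_2$. We have $w\le V(h)$ for $t\le0$ and $w\ge V(h)$ for $t\ge0$. Since $w$ is monotone, Eq.~(\ref{drift}) at $t_1$ and $t_2$ gives
\begin{equation}
\begin{aligned}
0<p(u_1)-\ell&\le T(v_F-v_C)\,\Prob(Z>\eta),\\
0<\ell-p(u_2)&\le T(v_F-v_C)\,\Prob(Z<\eta).
\end{aligned}
\label{eta}
\end{equation}
Take $u_1$ and $u_2$ to be the midpoints of their intervals. Then $\eta$ is bounded independently of $L$, and along a subsequence $T$, $\lambda$ and $\eta$ converge.

Suppose that $t_2-t_1\to\infty$. Move the origin to $t_1$ and pass to a limit, using Helly's theorem for $w$. The limit solves Eq.~(\ref{drift}) with $h(0)=u_1$, $h\le u_2$ and $w\le V(h)$. The value $h(\infty)$ is a root of $p=\ell$, so $h\le h_M$. Then $h-\ell-Tw\ge p(h)-\ell\ge0$, with strict positivity near $t=0$, and Eq.~(\ref{mean}) gives $\E Z>\eta$. Moving the origin to $t_2$ instead gives $\E Z<\eta$ in the same way. This is a contradiction.

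So $t_1$ and $t_2$ stay bounded. Without moving the origin we then obtain a limit with $w=V(h)$ everywhere, which passes through $u_1$ and $u_2$. It must join $h_C$ to $h_F$. Properties (i) and (ii) and Eq.~(\ref{eta}) hold in the limit. In particular $\eta_\pm<T$.

\emph{Third step: equal drifts.}
Suppose that the second alternative of (i) occurs for a sequence $\varepsilon\to0$. Equation~(\ref{eta}) with $u_2=h_2$ bounds $\eta_+$ from below, and $\eta_+\le\eta_-<T_2$. Shift both fronts so that $h_\pm(0)=h_2$, and pass to a limit. Now $\lambda=1$, so $p(h_\pm)-\ell\le0$ everywhere, with strict inequality at $t=0$. Equation~(\ref{mean}) gives $\eta_+>\E Z>\eta_-$, which is a contradiction.

The third alternative is excluded by reflection. For small $\varepsilon$ we therefore have $\eta_+=\eta_-=\eta$.

\emph{Fourth step: zero drift.}
The area rule holds with $Z-\eta$ in place of $Z$. So the balance (\ref{balance}) holds for the form $Q_\eta$ built from $Z-\eta$. On positive measures, $Q_\eta\ge Q$ if $\eta\le0$, and $Q_\eta\le Q$ if $\eta\ge0$.

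Choose $T_2$ with $aT_2\ge\rho_+$. If $T=T_2$ and $\eta\le0$, both terms of the balance are positive by Eq.~(\ref{pos}). This excludes the second alternative of (ii).

To exclude the third, we show that $Q[\mu_\pm]<0$ when $T$ is close to $1/f$. We have $|\dot w|\le f|\dot h|$ and $\dot h=T\E\dot w(t+Z-\eta)$, and $|\E e^{i\omega Z}|^2\le(1+\omega^2/a^2)^{-1}$. So the average of $(1+\omega^2/a^2)^{-1}$ over the power spectrum of $\dot w$ is at least $(fT)^{-2}$. As $T\to1/f$ this spectrum concentrates at $\omega=0$, uniformly in the front and its drift.

The ratio $Q[\mu]/\int\dot w^2dt$ is the average over the same spectrum of
\[
\hat D(\omega)=2\int_0^\infty D(s)\cos\omega s\,ds .
\]
This function is bounded and jointly continuous in $\omega$ and $T$. Its value $\hat D(0)=T-2/a$ tends to $1/f-2/a$, which is negative because $a<2f$. Hence $Q[\mu_\pm]<0$ at $T=T_1$ if $T_1$ is close enough to $1/f$. For $\eta\ge0$ this contradicts the balance.

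Only the alternative $\eta=0$ remains. We conclude that \emph{for every S-shaped $V$ and every $a<2f$, a fully developed jam exists.}

Conversely, a chord has slope $1/T\le f$. Equation~(\ref{main}) therefore excludes jams for $a\ge\rho_+f$. For the function (\ref{fit}), Eq.~(\ref{two}) excludes them for all $a\ge2f$. For this function a jam exists if and only if $a<2f=2.8896~{\rm s}^{-1}$.

\section{Summary and Discussions}

The delay time of vehicle motion was known from simulations, from solvable models and from limiting cases. We have bounded it for general optimal velocity functions. The results are as follows.

\begin{enumerate}
\item A pair of vehicles in a front\\
The area between the chord and the graph of $V$ is given by a quadratic form whose kernel does not involve $V$, Eq.~(\ref{area}). The sign of the area is forced when $aT<\rho_-$ and when $aT\ge\rho_+$.

\item A queue at a traffic light\\
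For $a\ge\rho_+/T_M$, the delay time of a start-up front lies between the tangent value $T_0$ and the equal-area value $T_M$. For the fitted function this range is $1.02$ to $1.18$~s.

\item Congested highway flow\\
The possible values of $aT$ in a fully developed jam are exactly $[\rho_-,\rho_+)$. For a finite slope, Eq.~(\ref{Tc}) gives a lower bound that also holds for periodic waves on any circuit. Jams exist for all S-shaped functions throughout the unstable range $a<2f$, with no assumption of steepness, symmetry or small amplitude.
\end{enumerate}

These results answer the question raised at the end of \cite{Delay}. In a jam, the accelerating and decelerating fronts must account for the same area, and they can do so only if $T$ is between about $1.6$ and $2.03$ times the relaxation time $1/a$. The delay time of about one second thus follows from $a\approx2~{\rm s}^{-1}$, whatever the form of $V$. At a traffic light the roles are reversed: for large $a$ the delay time is fixed by $V$ and the waiting headway.

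Several points remain open. We have not proved that the fronts are stable, or that a given initial state approaches them. Equation~(\ref{light}) in particular is a statement about start-up fronts, not about their formation. The upper bounds concern monotone fronts, so they do not cover narrow jams on a short circuit. Our existence proof gives the two fronts, but not the periodic waves that \cite{IM} obtains for steep $V$. Finally, the jams we constructed with $aT>2$ use staircase functions. We expect that $aT<2$ for every S-shaped function, but we have proved this only under the condition in Eq.~(\ref{two}).

\end{document}
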